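\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dl}{\mathbf{l}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf Fractional Calabi flow on surfaces\\ and its combinatorial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu-Xu introduced a combinatorial Calabi flow of every real order $s$, joining the combinatorial Ricci flow ($s=0$) to the combinatorial Calabi flow ($s=1$). We establish the smooth theory behind this family. For every real $s$ and every smooth metric on a closed surface, the flow $\partial_tg=-2\big((-\Delta_g)^sK_g\big)g$ exists for all time. For $s\geq-1$, it converges exponentially fast to a metric of constant curvature, which extends the theorems of Hamilton, Chow and Chru\'sciel. This threshold is sharp: for $s<-1$ and nonpositive Euler characteristic, the flow converges faster than any power of time, but generically not exponentially. We further prove that, for every real $s$, the area-weighted fractional combinatorial Calabi flow for vertex scaling converges to this flow under refinement of the triangulation. The convergence is uniform for all time if the Euler characteristic is nonpositive.
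\end{abstract}

\section{Introduction}

Two classical flows deform every metric on a closed surface to a metric of constant curvature. One is the Ricci flow, by the work of Hamilton \cite{H} and Chow \cite{Chow}. The other is the Calabi flow, by the work of Chru\'sciel \cite{Chr}. Their combinatorial versions were introduced by Chow-Luo \cite{CL}, Luo \cite{L} and Ge \cite{Ge}, and are basic tools for computing conformal metrics. Wu-Xu \cite{WX} placed the combinatorial flows in one family
\begin{equation}\label{WX flow}
\frac{dw}{dt}=-L^s(K-\overline K),\qquad L=\frac{\partial K}{\partial w},\quad s\in\R,
\end{equation}
where $w$ is a discrete conformal factor and $K$ is the combinatorial curvature. They proved longtime existence and exponential convergence for every $s$, for Thurston's circle packings and, with surgery, for vertex scaling. See \cite{XZ,BX} for later developments.

The rates in \cite{WX} come from compactness in a finite dimensional space and depend on the triangulation. This leaves two questions. Is there a smooth flow of every order that uniformizes surfaces? Do the combinatorial flows approximate it? For the Ricci flow, the second question goes back to \cite{CL}. In this paper, we address both questions for all real orders.

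Suppose $M$ is a connected closed surface. For a smooth metric $g$ on $M$, let $K_g$ be the Gaussian curvature and $A_g=-\Delta_g\geq0$. The powers $A_g^s$ are defined by the spectral theorem, with $0^s=0$ for all $s\in\R$ as in \cite{WX}.

\begin{definition}
The fractional Calabi flow of order $s\in\R$ on $M$ is
\begin{equation}\label{FCF}
\frac{\partial g}{\partial t}=-2\,(A_g^sK_g)\,g,\qquad g(0)=g_0.
\end{equation}
\end{definition}

The flow preserves the conformal class and the area, and hence the average curvature $\kappa=2\pi\chi(M)/\mathrm{Area}(g_0)$. It is the normalized Ricci flow for $s=0$ and the Calabi flow for $s=1$.

\begin{theorem}\label{main smooth}
Suppose $g_0$ is a smooth metric on a connected closed surface $M$ and $s\in\R$.
\begin{description}
\item[(a)] The flow (\ref{FCF}) has a unique smooth solution, which exists for all time.
\item[(b)] If $s\geq-1$, the solution converges exponentially fast in every $C^k$ norm to a metric of constant curvature.
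\item[(c)] If $s<-1$ and $\chi(M)\leq0$, the solution converges in every $C^k$ norm, faster than any power of $t$, to a metric of constant curvature. Among the initial metrics with given conformal class and area, those for which the convergence is exponential form a meagre set in the $C^\infty$ topology.
\end{description}
\end{theorem}

\begin{remark}
For $s=0$ and $s=1$, Theorem \ref{main smooth} is due to Hamilton, Chow and Chru\'sciel. Other proofs were given by Chen \cite{Chen} for $s=1$ and by Struwe \cite{St} for $s=0,1$. Schwetlick \cite{Sch} extended Struwe's method to conformal flows of differential order six and eight. To our knowledge, no noninteger or negative $s$ has been treated. The operator in the fractional Yamabe flow \cite{JX} is conformally covariant, so that flow can be written with a fixed operator. This is not possible for (\ref{FCF}). In higher dimensions, a finite time singularity of the Calabi flow is constructed in \cite{O}. Our proof uses the uniformization theorem. We do not decide convergence when $s<-1$ and $\chi(M)>0$.
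\end{remark}

Now suppose $\mathcal T$ is a geodesic triangulation of $(M,g_0)$ with vertex set $V$ and edge lengths $l^0_{ij}$. Let $m_i^0$ be one third of the total $g_0$-area of the triangles at $i$. For $w\in\R^V$, set
\[
l_{ij}=l_{ij}^0e^{\frac{w_i+w_j}{2}},\qquad m_i=m_i^0e^{2w_i}.
\]
Let $K_i$ be the angle defect at $i$ of the piecewise Euclidean metric $l$, and set $L=\partial K/\partial w$. The operator $A_w=\mathrm{diag}(m)^{-1}L$ is self-adjoint for the weights $m_i$ and nonnegative.

\begin{definition}
The area-weighted fractional combinatorial Calabi flow of order $s$ is
\begin{equation}\label{FCCF}
\frac{dw}{dt}=-A_w^s\Big(\frac Km\Big),\qquad w(0)=0.
\end{equation}
\end{definition}

If all $m_i$ are replaced by $1$, this is (\ref{WX flow}) with constant $\overline K$. The weights follow Ge-Xu \cite{GX} and give the flow the same behavior under scaling as (\ref{FCF}). We regard $w$ as a function on $M$ by linear interpolation in Riemannian barycentric coordinates.

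\begin{theorem}\label{main discrete}
Suppose $s\in\R$ and $e^{2u(t)}g_0$ is the solution of (\ref{FCF}). Suppose $\mathcal T_h$ are geodesic triangulations of $(M,g_0)$ whose triangles have diameter at most $h$ and angles at least a fixed $\theta_0>0$. Let $w_h$ be the solution of (\ref{FCCF}) on $\mathcal T_h$.
\begin{description}
\item[(a)] For every $T<\infty$, the solution $w_h$ exists on $[0,T]$ for small $h$, and
\[
\lim_{h\to0}\ \sup_{0\leq t\leq T}\|w_h(t)-u(t)\|_{H^1(M)}=0.
\]
\item[(b)] If $\chi(M)\leq0$, the same holds on $[0,\infty)$. Moreover, for small $h$, there is a factor $\overline w_h$ with $K_i/m_i\equiv\kappa$ and
$\|w_h(t)-\overline w_h\|_{H^1}\leq Ce^{-ct}$. If $s\geq-1$, the constants $C,c>0$ are independent of $h$.
\end{description}
\end{theorem}

\begin{remark}
Convergence of discrete uniformizations is proved in \cite{GLW,WZ,LL}, and the approximation of the Ricci flow by circle packing flows is studied in \cite{CP}. Theorem \ref{main discrete} covers all orders and needs no Delaunay condition or comparability of triangle sizes. It implies that the angles of the triangles change by $o(1)$ along the flow. Hence, if the sums of opposite angles in $\mathcal T_h$ are at most a constant less than $\pi$, no edge is flipped and the theorem also applies to the flow with surgery. By Theorem \ref{main smooth} (c), the last assertion of (b) fails for $s<-1$ and generic $g_0$.
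\end{remark}

The main step is the same for both theorems. The Liouville energy decreases at a rate $Y^2$ and bounds the conformal factor in $H^1$. This bound is scale invariant and gives no pointwise control of the metric. We decompose the flow along the eigenfunctions of the evolving Laplace operator and prove, for all $s>-1$, that
\[
\frac{d}{dt}Y^2\leq C(Y^2+Y^4).
\]
Since $Y^2$ is integrable in time, it stays bounded. This last step is Ladyzhenskaya's argument for the two dimensional Navier-Stokes equations \cite{La}. The inequality uses only Sobolev inequalities, so it also holds on triangulated surfaces, uniformly in $h$.

Section \ref{section 2} contains the properties common to the two flows. Section \ref{section 3} treats smooth metrics and proves Theorem \ref{main smooth}. Section \ref{section 4} treats fine triangulations and proves Theorem \ref{main discrete}.

\section{Basic properties of fractional Calabi flows on surfaces}\label{section 2}

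Set $\sigma=s+1$. For a smooth metric, define
\[
\mm(\phi,\psi)=\int\phi\psi\,dA_g,\qquad \dl(\phi,\psi)=\int\langle\nabla\phi,\nabla\psi\rangle\,dA_g,\qquad \cR(\phi)=\int(K_g-\kappa)\phi\,dA_g.
\]
For a polyhedral metric, define
\[
\mm(\phi,\psi)=\sum_i m_i\phi_i\psi_i,\qquad \dl(\phi,\psi)=\phi^TL\psi,\qquad \cR(\phi)=\sum_i(K_i-\kappa m_i)\phi_i.
\]
By the cotangent formula \cite{BPS}, $\phi^TL\psi$ is the Dirichlet integral of the piecewise linear functions $\phi,\psi$ in the metric $l$. We also write $\mm$ for the underlying measure. In both cases $\mm(A\phi,\psi)=\dl(\phi,\psi)$. If the conformal factor moves with velocity $v$, then
\begin{equation}\label{variation}
\dot\mm(\phi,\psi)=2\mm(v\phi,\psi),\qquad \dot\cR=\dl(v,\cdot)-2\kappa\,\mm(v,\cdot).
\end{equation}
In the smooth case $\dot\dl=0$.

Let $\lambda_1\leq\lambda_2\leq\cdots$ be the positive eigenvalues of $A$, with $\mm$-orthonormal eigenfunctions $\varphi_j$. Set
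\[
\phi^j=\mm(\phi,\varphi_j),\qquad Q_r(\phi,\psi)=\sum_j\lambda_j^r\phi^j\psi^j,\qquad \|\phi\|_r^2=Q_r(\phi,\phi).
\]
The seminorms $\|\cdot\|_r$ vanish on constants and are log-convex in $r$, and $Q_1=\dl$. The letters $N,N',P$ denote powers of $2$ larger than $\lambda_1/2$. Let $\cH_N$ be the span of the $\varphi_j$ with $N\leq\lambda_j<2N$, and let $\phi_N$ be the component of $\phi$ in $\cH_N$.

Both flows preserve the total mass, so $\cR(1)=0$ by the Gauss-Bonnet formula. The Ricci potential is the function $f$ of mean zero with $\dl(f,\cdot)=\cR$. Both flows can then be written as
\[
v=-A^\sigma f.
\]
Set
\[
Y=\|f\|_{1+\sigma},\qquad D=\|f\|_{1+2\sigma}=\|v\|_1,\qquad a_N=\|f_N\|_1.
\]
Note that $\cR(v)=-Y^2$. Finally, for $b\in\R$ and $\lambda,\mu>0$, set
\[
d_b(\lambda,\mu)=\frac{\lambda^b-\mu^b}{\lambda-\mu}=b\int_0^1(\tau\lambda+(1-\tau)\mu)^{b-1}d\tau.
\]
For $N\leq N'$, we have
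\begin{equation}\label{divided}
|d_b(N,N')|\leq CN'^{\,b-1}\quad(b\geq0),\qquad |d_b(N,N')|\leq CN^b/N'\quad(b<0).
\end{equation}

\begin{lemma}\label{evolution lemma}
Write $\dot\dl_{jk}=\dot\dl(\varphi_j,\varphi_k)$ and $\dot\mm_{jk}=\dot\mm(\varphi_j,\varphi_k)$. Along any smooth curve of conformal factors, for fixed $\phi,\psi$,
\begin{equation}\label{Q dot}
\dot Q_r(\phi,\psi)=\sum_{j,k}\phi^j\psi^k\big(d_r(\lambda_j,\lambda_k)\dot\dl_{jk}-\lambda_j\lambda_kd_{r-1}(\lambda_j,\lambda_k)\dot\mm_{jk}\big).
\end{equation}
Along either flow,
\begin{equation}\label{evolution}
\frac d{dt}\|f\|_r^2=-2\|f\|_{r+\sigma}^2+4\kappa\|f\|_{r+\sigma-1}^2+\cN_r,
\end{equation}
where
\[
\cN_r=\sum_{j,k}\lambda_j\lambda_kf^jf^k\big(d_{r-2}(\lambda_j,\lambda_k)\dot\dl_{jk}-d_{r-1}(\lambda_j,\lambda_k)\dot\mm_{jk}\big).
\]
\end{lemma}
\begin{proof}
We have $\mm(\dot A\varphi_j,\varphi_k)=\dot\dl_{jk}-\lambda_j\dot\mm_{jk}$. By the Daleckii-Krein formula, the corresponding entry of $\frac d{dt}A^r$ is this number times $d_r(\lambda_j,\lambda_k)$. In our setting, that formula is immediate for $r=0,\pm1$. For $r=\theta\in(0,1)$ it follows by differentiating
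\begin{equation}\label{Balakrishnan}
A^\theta=\frac{\sin\pi\theta}{\pi}\int_0^\infty\tau^{\theta-1}A(\tau+A)^{-1}d\tau,
\end{equation}
which is justified for smooth metrics in Lemma \ref{analytic} below. The product rule gives all other $r$. Now (\ref{Q dot}) follows from $Q_r=\mm(A^r\cdot,\cdot)$ and $\lambda^r-\lambda d_r=-\lambda\mu d_{r-1}$.

Along the flow, $\dl(\dot f,\varphi_j)=-(\lambda_j-2\kappa)\lambda_j^\sigma f^j-\dot\dl(f,\varphi_j)$ by (\ref{variation}). Together with $d_r-\lambda^{r-1}-\mu^{r-1}=\lambda\mu d_{r-2}$, this gives (\ref{evolution}).
\end{proof}

We estimate these sums by a standard device of Coifman-Meyer \cite{CM}. For a bilinear form $B$, let $\|B\|_{N,N'}$ be its norm on $\cH_N\times\cH_{N'}$ with respect to $\|\cdot\|_1$.

\begin{lemma}\label{multiplier}
Suppose $n(\lambda,\mu)$ is $d_b(\lambda,\mu)$ or $\lambda\mu d_b(\lambda,\mu)$. Then
\[
\Big|\sum_{j,k}n(\lambda_j,\lambda_k)\phi^j\psi^kB(\varphi_j,\varphi_k)\Big|\leq C_b\sum_{N,N'}|n(N,N')|\,\|B\|_{N,N'}\|\phi_N\|_1\|\psi_{N'}\|_1.
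\]
\end{lemma}
\begin{proof}
By the integral formula for $d_b$, each derivative of $n(Ne^x,N'e^y)$ on $[-\pi,\pi]^2$ is at most $C|n(N,N')|$. Multiply by a cutoff function and expand in a Fourier series. On $[N,2N]\times[N',2N']$ this gives $n=\sum_{k,k'\in\mathbb Z}c_{kk'}\lambda^{ik}\mu^{ik'}$ with $\sum|c_{kk'}|\leq C|n(N,N')|$. The operators $A^{ik}$ are isometries of the complexified spaces $\cH_N$, and the lemma follows.
\end{proof}

The next lemma says that an $H^1$ bound for the conformal factor controls the Sobolev constants. Related properties of such weights appear in \cite{BHS}. Norms without an indicated measure refer to a fixed smooth background metric $\hat g$.

\begin{lemma}\label{Sobolev}
Suppose $\|u\|_{H^1}\leq B$, $\mu=e^{2u}dA_{\hat g}$, $2\leq p<\infty$ and $q\in\{1,2\}$. There are $C,\delta_0>0$, depending only on $\hat g,B,p$, such that for $\phi\in H^1$ and $0<\delta\leq\delta_0$,
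\[
\|\phi\|_{L^p(\mu)}\leq C\delta^{1/p}\big(\|\nabla\phi\|_{L^2}+\delta^{-1/q}\|\phi\|_{L^q(\mu)}\big).
\]
\end{lemma}
\begin{proof}
Let $U$ be a $\hat g$-disk of radius at most a small fixed $r_0$, and let $u_U,\phi_U$ be the $\hat g$-averages. The Trudinger and Sobolev-Poincar\'e inequalities are scale invariant and give
\[
\int_Ue^{4|u-u_U|}\leq C|U|,\qquad \int_U|\phi-\phi_U|^{2p}\leq C|U|\,\|\nabla\phi\|_{L^2(U)}^{2p}.
\]
As $\mu(U)\geq|U|e^{2u_U}$, the Cauchy inequality gives $\int_U|\phi-\phi_U|^pd\mu\leq C\mu(U)\|\nabla\phi\|^p_{L^2(U)}$. Hence
\[
\int_U|\phi|^pd\mu\leq C\mu(U)\|\nabla\phi\|_{L^2(U)}^p+C\mu(U)^{1-p/q}\|\phi\|_{L^q(U,\mu)}^p.
\]
Disks of radius $r_0$ have $\mu$-measure at least some $\delta_0>0$. So every point is the center of a disk with $\mu(U)=\delta$. By the Besicovitch theorem, some of these disks cover $M$ with bounded overlap. Sum over them, using $p\geq2\geq q$.
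\end{proof}

Since $e^{\pm u}$ is bounded in every $L^p$ with $p<\infty$, we also have
\begin{equation}\label{weights}
\|\phi\|_{L^p(\mu)}\leq C\|\phi\|_{L^{2p}},\qquad \|\phi\|_{L^p}\leq C\|\phi\|_{L^{2p}(\mu)}.
\end{equation}
For the metric $e^{2u}\hat g$, the first inequality and the Sobolev-Poincar\'e inequality of $\hat g$ bound $\lambda_1$ from below. Taking $q=2$ and $\delta=c/N$ in Lemma \ref{Sobolev}, we get
\begin{equation}\label{Bernstein}
\lambda_1\geq c>0,\qquad \|\phi\|_{L^p(\mm)}\leq C_pN^{-1/p}\|\phi\|_1\quad\text{for }\phi\in\cH_N,\ 2\leq p<\infty.
\end{equation}
Whenever (\ref{Bernstein}) holds, the H\"older inequality gives
\begin{equation}\label{m dot}
\|\dot\mm\|_{N,N'}\leq C\|v\|_{L^p(\mm)}N^{1/p}(NN')^{-1/2},\qquad 2<p\leq\infty.
\end{equation}

We can now prove the key estimate.

\begin{proposition}\label{key}
Suppose $\sigma>0$. Suppose that along a solution of (\ref{FCF}) or (\ref{FCCF}) we have (\ref{Bernstein}), $\|f\|_1\leq C$ and $|\dot\dl(\phi,\psi)|\leq CD\|\phi\|_1\|\psi\|_1$. Then
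\[
\frac d{dt}Y^2+D^2\leq C'(Y^2+Y^4),
\]
where $C'$ depends only on $\sigma$, $\kappa$ and the constants in these hypotheses.
\end{proposition}
\begin{proof}
Choose $p>2$ with $\delta:=1/p\leq\sigma/2$, and $\epsilon\in(0,1)$ with $\sigma\epsilon<\delta$. Set
\[
b_N=N^\sigma a_N,\qquad \widetilde b_N=\sum_{P\geq N}(N/P)^{\delta/2}b_P\leq CD.
\]
Then $\|v\|_{L^p(\mm)}\leq C\sum_PP^{-\delta}b_P$. By Lemma \ref{multiplier}, (\ref{divided}) and (\ref{m dot}), the part of $\cN_{1+\sigma}$ containing $\dot\mm$ is at most
\[
C\sum_{N\leq N'}\sum_P(N/N')^{1/2}(N/P)^\delta a_Nb_{N'}b_P.
\]
The terms with $P\geq N$ sum to at most $C\sum_Na_N\widetilde b_N^2$. For $P<N$ we have
\[
(N/P)^\delta a_Nb_P=(P/N)^{\sigma-\delta}a_Pb_N\leq(P/N)^\delta a_Pb_N,
\]
so these terms sum to at most $C\sum_Pa_P\widetilde b_P^2$.

By (\ref{divided}), $NN'|d_{\sigma-1}(N,N')|\leq CN'^{\,\sigma}(N/N')^{\min(1,\sigma)}$ for $N\leq N'$. Thus the part containing $\dot\dl$ is at most $CD\sum_Na_N\widetilde b_N$. Altogether,
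\[
|\cN_{1+\sigma}|\leq CD\sum_Na_N\widetilde b_N.
\]
From $b_P\leq C\min(D,YP^{\sigma/2})$ and $\sigma\epsilon<\delta$, we get $\widetilde b_N\leq CD^{1-\epsilon}Y^\epsilon N^{\sigma\epsilon/2}$. From $a_N\leq C\min(1,YN^{-\sigma/2})$, we get $\sum_Na_NN^{\sigma\epsilon/2}\leq CY^\epsilon$. Therefore
\[
|\cN_{1+\sigma}|\leq CD^{2-\epsilon}Y^{2\epsilon}\leq\tfrac12D^2+CY^4.
\]
Finally, $4\kappa\|f\|_{2\sigma}^2\leq\frac12D^2+CY^2$. The result follows from (\ref{evolution}).
\end{proof}

\section{Fractional Calabi flow for smooth metrics on surfaces}\label{section 3}

The flow commutes with finite coverings, so we may assume that $M$ is orientable. After scaling, $\kappa\in\{-1,0,1\}$. In this section, $\hat g$ is a metric of constant curvature $\kappa$ with the conformal class and area of $g_0$. Write $g=e^{2u}\hat g$ and $A=A_u=e^{-2u}\hat A$. Then
\begin{equation}\label{potential}
f=u+\kappa\hat A^{-1}(1-e^{2u})+\text{constant}.
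\end{equation}

We will use the following consequence of elliptic regularity and interpolation. On functions of mean zero, $\|\cdot\|_k$ is uniformly equivalent to the $H^k$ norm for $0\leq k\leq2$ if $u$ is bounded in $L^\infty$. The same holds for $0\leq k\leq m+2$ if $u$ is bounded in $H^m$ with $m>1$, because $e^{\pm2u}$ is then a bounded multiplier of $H^j$ for $0\leq j\leq m$. Repeated use of (\ref{potential}) now gives
\begin{equation}\label{bootstrap}
\|u\|_{L^\infty}+\|f\|_m\leq C\quad\Longrightarrow\quad\|u\|_{H^m}\leq C'.
\end{equation}

\begin{lemma}\label{analytic}
Suppose $\rho>1$ and $0<\theta<1$. The map $u\mapsto A_u^\theta$ is analytic from $H^\rho$ to the space of bounded operators $H^{\rho+1+\theta}\to H^{\rho+1-\theta}$.
\end{lemma}
\begin{proof}
Fix $A=A_u$. Nearby operators have the form $A'=(1+b)A$ with $b$ small in $H^\rho$. Give $H^\rho$ the equivalent norm $\|(1+A)^{\rho/2}\cdot\|_{L^2(\mm)}$, for which $A$ is self-adjoint. Set $S_\tau=A(\tau+A)^{-1}$ and $W_\tau=(1+bS_\tau)^{-1}b$. By (\ref{Balakrishnan}),
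\[
A'^{\,\theta}-A^\theta=\frac{\sin\pi\theta}\pi\int_0^\infty\tau^\theta(\tau+A)^{-1}W_\tau S_\tau\,d\tau.
\]
The $n$-th term of the power series of $W_\tau$ in $b$ has norm at most $(C\|b\|_{H^\rho})^n$ on $H^\rho$. Its contribution to the integral satisfies a bound of the same form. For $\tau\leq1$, this follows from the integrability of $\tau^{\theta-1}$. For $\tau\geq1$, it follows from the Cauchy inequality in $\tau$, the spectral theorem and
\[
\int_1^\infty\frac{\tau^\theta\lambda^2\,d\tau}{(\tau+\lambda)^2}\leq C(1+\lambda)^{1+\theta},\qquad \int_1^\infty\frac{\tau^\theta\,d\tau}{(\tau+\lambda)^2}\leq C(1+\lambda)^{\theta-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{local}
The flow (\ref{FCF}) has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, then some $H^m$ norm of $u$ is unbounded.
\end{proposition}
\begin{proof}
The flow is the area preserving equation
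\[
u_t+A_u^\sigma u=\mathcal F(u):=-\kappa A_u^\sigma\hat A^{-1}(1-e^{2u}).
\]
Let $m\geq3$. Write $A^\sigma$ as an integer power times $A^\theta$, and apply Lemma \ref{analytic} if $\theta\neq0$.

If $\sigma\leq0$, the equation is an analytic ordinary differential equation in $H^m$. The existence time does not depend on $m$. Indeed, if $u$ is bounded in $H^m$, then $u_t$ is bounded in $H^{m+\min(2,2|\sigma|)}$ when $\sigma<0$, and $u_t+u$ is bounded in $H^{m+2}$ when $\sigma=0$.

If $\sigma>0$, then $A_u^\sigma:H^{m+2\sigma}\to H^m$ depends analytically on $u\in H^{m+2\sigma-1}$. We use Amann's theorem (\cite{Am}, Section 12). Let $E_a$ be the interpolation spaces of a dense pair $E_1\subset E_0$, and $0<c\leq b<a<1$. Suppose $\mathcal A(u):E_1\to E_0$ and $\mathcal F(u)\in E_c$ are locally Lipschitz in $u\in E_b$, and each $-\mathcal A(u)$ generates an analytic semigroup with domain $E_1$. Then $u_t+\mathcal A(u)u=\mathcal F(u)$ has unique maximal solutions, which form a local semiflow on $E_a$ and are continuous in $E_1$ for $t>0$.

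Take $E_0=H^m$, $E_1=H^{m+2\sigma}$, $E_a=H^{m+2\sigma-\delta}$ and $E_b=H^{m+2\sigma-2\delta}$, with $\delta=\min(\sigma,1)/4$. The operator $A_u^\sigma$ is nonnegative and self-adjoint for an equivalent norm on $E_0$, and $\mathcal F:E_b\to H^{m+1/2}$ is analytic. So the theorem applies. Replacing $m$ by $m+\delta$ turns $E_1$ into the new $E_a$, so the existence time again does not depend on $m$.
\end{proof}

The Liouville energy
\[
E(u)=\int\Big(\frac12|\nabla u|^2+\kappa u\Big)dA_{\hat g}
\]
satisfies $\frac d{dt}E=-Y^2$. If $\kappa\leq0$, then $E\geq\frac12\|u\|_1^2$ by the Jensen inequality. If $\kappa=1$, then $E$ is invariant under pulling back $g$ by M\"obius transformations, and one such pullback satisfies $\int xe^{2u}dA_{\hat g}=0$, where $x\in S^2\subset\R^3$; see \cite{Cha}. Under this condition, Aubin's inequality \cite{Au}
\[
\log\Big(\frac1{4\pi}\int e^{2u}\Big)\leq\frac1{4\pi}\int\Big(\frac23|\nabla u|^2+2u\Big)+C
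\]
gives $E\geq\frac16\|u\|_1^2-C$. Let $\widetilde u(t)$ be this normalized factor if $\kappa=1$, and $\widetilde u=u$ otherwise. The area constraint and the Trudinger inequality bound its mean. Hence, on the whole interval of existence,
\begin{equation}\label{energy bounds}
\|\widetilde u\|_{H^1}\leq C,\qquad\|f\|_1\leq C,\qquad\int_0^TY^2dt\leq C.
\end{equation}

In particular, (\ref{Bernstein}) holds uniformly in $t$. Lemma \ref{Sobolev} with $(p,q)=(2,1)$ is a Nash inequality. It implies that $e^{-\tau A}:L^2(\mm)\to L^\infty$ has norm at most $C(1+\tau^{-1/2})$ (\cite{Da}, Section 2.4). Taking $\tau=1/N$ gives (\ref{Bernstein}) for $p=\infty$. Real interpolation between $p=2$ and $p=\infty$ then gives the second of the following inequalities for functions of mean zero:
\begin{equation}\label{embeddings}
\|\phi\|_{L^\infty}\leq C\sum_N\|\phi_N\|_1,\qquad\|\phi\|_{L^4(\mm)}\leq C\|\phi\|_{1/2}.
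\end{equation}

\begin{lemma}\label{higher}
Along the flow (\ref{FCF}),
\begin{equation}\label{three halves}
|\cN_{3/2}|\leq C\|v\|_{L^\infty}\|f\|_{3/2}^2.
\end{equation}
Suppose further that $\|f\|_m\leq C$ for some $m>1$. Then for $r>1$, $0\leq k\leq m+2$ and $0<\gamma<2$,
\begin{equation}\label{tame}
|\cN_r|\leq C\|f\|_{2r-k-\gamma}\big(\|v\|_{L^\infty}\|f\|_{k+\gamma}+\|v\|_k\|f\|_{1+\gamma}\big).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{multiplier} and (\ref{divided}),
\[
|\cN_r|\leq C\sum_{N\leq N'}NN'^{\,r-1}\|\dot\mm\|_{N,N'}a_Na_{N'}.
\]
For $r=3/2$, (\ref{m dot}) bounds this by $C\|v\|_{L^\infty}\sum_{N\leq N'}(N/N')^{1/4}\|f_N\|_{3/2}\|f_{N'}\|_{3/2}$. This gives (\ref{three halves}).

If $\|f\|_m\leq C$, then $f$ and $\widetilde u$ are bounded in $L^\infty$ by (\ref{embeddings}) and (\ref{potential}). So $\widetilde u$ is bounded in $H^m$ by (\ref{bootstrap}). The equivalence of norms and the product inequality in $H^k$ give
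$\|v\phi\|_k\leq C(\|v\|_{L^\infty}\|\phi\|_k+\|v\|_k\|\phi\|_{L^\infty})$ for $\phi\in\cH_N$. Hence
\[
\|\dot\mm\|_{N,N'}\leq C\big(\|v\|_{L^\infty}N^{\frac{k-1}2}+\|v\|_k\big)N'^{\,-\frac{k+1}2},
\]
and
\[
|\cN_r|\leq C\sum_{N\leq N'}(N/N')^{1-\gamma/2}\big(\|v\|_{L^\infty}\|f_N\|_{k+\gamma}+\|v\|_k\|f_N\|_{1+\gamma}\big)\|f_{N'}\|_{2r-k-\gamma}.
\]
This gives (\ref{tame}).
\end{proof}

\subsection{The case of $s\geq-1$}

\begin{proposition}\label{all bounds}
Suppose $\sigma\geq0$. Then every $\|f\|_r$ is bounded on $[0,T)$.
\end{proposition}
\begin{proof}
First let $\sigma>0$. Proposition \ref{key} gives $\frac d{dt}\log(1+Y^2)\leq CY^2$. So $Y=\|f\|_{1+\sigma}$ is bounded by (\ref{energy bounds}).

Suppose $\|f\|_m$ is bounded for some $m\geq1+\sigma$. Take $r=m+1$, $\gamma=\min(\sigma,1)$ and $k=r-\sigma-\gamma$ in (\ref{tame}). By (\ref{embeddings}),
\[
|\cN_r|\leq C\|f\|_{r+\sigma}\big(\|f\|_{1+2\sigma+\gamma/2}\|f\|_{r-\sigma}+\|f\|_{r+\sigma-\gamma}\big).
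\]
Interpolate between $\|f\|_{1+\sigma}\leq C$ and $\|f\|_{r+\sigma}$. The two factors of the product in parentheses contribute the powers
\[
\frac{\sigma+\gamma/2}{r-1}\qquad\text{and}\qquad\frac{\max(0,r-1-2\sigma)}{r-1}
\]
of $\|f\|_{r+\sigma}$, and their sum is less than $1$. The last term also contributes a power less than $1$. Thus (\ref{evolution}) gives $\frac d{dt}\|f\|_r^2\leq-\|f\|_{r+\sigma}^2+C$, and $\|f\|_r$ is bounded.

Now let $\sigma=0$. Then $v=-f$, and (\ref{potential}) gives $f_t=-f+2\kappa A^{-1}f$ modulo constants. As $\|A^{-1}f\|_{L^\infty}\leq CY$, we obtain
\[
\|v(t)\|_{L^\infty}\leq\osc f(t)\leq Ce^{-t}+C\int_0^te^{\tau-t}Y(\tau)\,d\tau.
\]
So $\|v\|_{L^\infty}^2$ is integrable in time. By (\ref{three halves}), the inequality
\[
\frac d{dt}\|f\|_r^2\leq\big(-1+C\|v\|_{L^\infty}^2\big)\|f\|_r^2+C
\]
holds for $r=3/2$, and it bounds $\|f\|_r$. Once $\|f\|_{r-1/2}$ is bounded, with $r\geq2$, the same inequality follows from (\ref{tame}) with $\gamma=1/2$ and $k=r-1/2$. Induction completes the proof.
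\end{proof}

\noindent\textbf{Proof of Theorem \ref{main smooth} for $s\geq-1$:}
By Proposition \ref{all bounds}, $\|v\|_{L^\infty}$ is bounded. On bounded time intervals, $u$ is therefore bounded in $L^\infty$, and in every $H^m$ by (\ref{bootstrap}). Hence $T=\infty$.

The factors $\widetilde u(t)$ are bounded in every $H^m$. The function $Y^2$ is integrable and its derivative is bounded above, so $Y\to0$. Every limit point of $\widetilde u$ is thus a normalized factor of constant curvature, and so it vanishes. Hence $\widetilde u\to0$ smoothly. Expanding the area constraint and (\ref{potential}) gives
\[
E=\frac12\int(|\nabla\widetilde u|^2-2\kappa\widetilde u^2)\,dA_{\hat g}+o(\|\widetilde u\|_{H^1}^2),\qquad
\|f\|_1=\|\widetilde u-2\kappa\hat A^{-1}\widetilde u\|_1+o(\|\widetilde u\|_{H^1}).
\]
The mean of $\widetilde u$ is $O(\|\widetilde u\|^2_{L^2})$. For $\kappa=1$, the normalization gives the same bound for the component with eigenvalue $2$, and the next eigenvalue is $6$. So $E$ and $\|f\|_1^2$ are both comparable to $\|\widetilde u\|_{H^1}^2$ for large $t$.

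As $\sigma\geq0$, we get $\frac d{dt}E=-Y^2\leq-cE$. By interpolation, every $\|f\|_r$ decays exponentially, and so does $\|v\|_{L^\infty}$. Then $u$ itself is bounded in $L^\infty$, hence in every $H^m$, and $u_t$ decays exponentially in every $H^m$. The limit has $f=0$. \qed

\subsection{The case of $s<-1$}

Set $\beta=-\sigma>0$. High frequencies are now damped only weakly, and we need the following counterpart of Proposition \ref{key}. Set
\[
X=\|f\|_{1/2-\beta},\qquad Z=\|f\|_{1/2-2\beta}=\|v\|_{1/2}.
\]

\begin{lemma}\label{weak decay}
Suppose $\kappa\leq0$. Then $\frac d{dt}X^2+Z^2\leq CY^2X^2$. If the solution is global and $\|f\|_m\leq C$ for some $m\geq1$, then for $t\geq1$,
\[
X(t)^2\leq Ct^{-1-\frac{m-1/2}{\beta}},\qquad\int_t^{2t}Z\leq Ct^{-\frac{m-1/2}{2\beta}}.
\]
\end{lemma}
\begin{proof}
Lemma \ref{multiplier}, (\ref{divided}), (\ref{m dot}) with $p=4$ and (\ref{embeddings}) give
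\[
|\cN_{1/2-\beta}|\leq CZ\sum_Nc_N\widetilde a_N,\qquad c_N=N^{-1/4-\beta}a_N,\quad\widetilde a_N=\sum_{P\geq N}(N/P)^{1/2}a_P.
\]
Take $\epsilon\in(0,1)$ with $\beta\epsilon<1$. From $a_P\leq C\min(1,YP^{\beta/2})$, we get $\widetilde a_N\leq CY^\epsilon N^{\beta\epsilon/2}$. Also $c_N\leq C\min(Z,XN^{-\beta/2})$. Hence
\[
|\cN_{1/2-\beta}|\leq CZ^{2-\epsilon}(XY)^\epsilon\leq Z^2+CX^2Y^2,
\]
and the first assertion follows from (\ref{evolution}).

Set $\nu=1+(m-1/2)/\beta$. Interpolation gives $Z^2\geq cX^{2+2/\nu}$. As $Y^2$ is integrable, the differential inequality gives $X^2\leq Ct^{-\nu}$ and $\int_t^{2t}Z^2\leq Ct^{-\nu}$. The Cauchy inequality finishes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main smooth} for $s<-1$:}
By (\ref{embeddings}), $\|v\|_{L^\infty}\leq C\sum_NN^{-\beta}a_N\leq C$. So $u$ is bounded in $L^\infty$ and in $H^1$ on bounded time intervals. Set $\delta=\min(1,2\beta)$. A bound for $u$ in $H^m\cap L^\infty$, $m\geq1$, bounds $u_t$ in $H^{m+\delta}$. Induction and Proposition \ref{local} give $T=\infty$.

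Now suppose $\kappa\leq0$. For every $\Lambda>0$, splitting the sum at $N=\Lambda$ gives $\|v\|_{L^\infty}\leq C(\Lambda^{1/4}Z+\Lambda^{-\beta/2}Y)$. Set $\eta(t)=(\int_t^\infty Y^2)^{1/2}$ and use $\Lambda^\beta=t\eta(t)$ on $[t,2t]$. Lemma \ref{weak decay} with $m=1$ gives
\begin{equation}\label{dyadic}
\int_t^{2t}\|v\|_{L^\infty}\leq C\big(\eta(t)^{\frac1{4\beta}}+\eta(t)^{\frac12}\big).
\end{equation}
As $\eta\to0$, we get $\int_0^t\|v\|_{L^\infty}=o(\log t)$. By (\ref{evolution}) and (\ref{three halves}), $\|f\|_{3/2}\leq t^{o(1)}$.

By the area constraint, $E=\frac12\|u\|_1^2+|\kappa|\int(\frac12(e^{2u}-1)-u)\,dA_{\hat g}$. Therefore
\[
\dl(f,u)=\|u\|_1^2+|\kappa|\int(e^{2u}-1)u\,dA_{\hat g}\geq\max(\|u\|_1^2,E),
\]
and so $0\leq E\leq\|f\|_1^2$. At some time in $[t/2,t]$ we have $Y^2\leq C/t$. Interpolating between $Y$ and $\|f\|_{3/2}$ at that time, we obtain
\[
\eta(t)^2\leq E(t)\leq t^{-\frac1{1+2\beta}+o(1)}.
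\]
Now (\ref{dyadic}) shows that $\|v\|_{L^\infty}$ is integrable on $[0,\infty)$. Hence $\|f\|_{3/2}$ is bounded.

Suppose $\|f\|_m$ is bounded for some $m\geq3/2$, and set $k=m-1/4$. Then
\[
\|v\|_k\leq C\big(\Lambda^{\frac{k-1/2}2}Z+\Lambda^{\frac{k-m}2-\beta}\big).
\]
With $\Lambda^\beta=t$, Lemma \ref{weak decay} gives $\int_t^{2t}\|v\|_k\leq Ct^{-1/(8\beta)}$, so $\|v\|_k$ is integrable. Taking $r=m+1/4$ and $\gamma=1/2$ in (\ref{tame}), we get
\[
\frac d{dt}\|f\|_r^2\leq C\|v\|_{L^\infty}\|f\|_r^2+C\|v\|_k\|f\|_r.
\]
So $\|f\|_r$ is bounded. By induction, this holds for all $r$. Lemma \ref{weak decay} and interpolation now show that every $\|f\|_r$ decays faster than any power of $t$. The same holds for every $\|u_t\|_{H^m}$, and $u$ converges to $0$ as asserted.

If $u$ decays exponentially in $L^2$, it does so in $H^2$ by interpolation. Let $\mathcal S_n$ be the set of initial factors for which $\|u(t)\|_{H^2}\leq ne^{-t/n}$ for all $t$. A bound $\|u\|_{H^m}\leq Ce^{-t/n}$ implies $\|u_t\|_{H^{m+\delta}}\leq C'e^{-t/n}$. Integrating from $t$ to $\infty$ gives a bound of the same form for $\|u\|_{H^{m+\delta}}$. Thus $\mathcal S_n$ is bounded in every $H^m$, and hence precompact in $C^\infty$. The factors with given area form a space homeomorphic to the infinite dimensional Fr\'echet space $C^\infty(M)/\R$. So each $\mathcal S_n$ is nowhere dense, and their union is meagre. \qed

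\section{Fractional combinatorial Calabi flow on fine triangulations of surfaces}\label{section 4}

In this section, the background metric is $\hat g=g_0$, and $\|\cdot\|$ is its $L^2$ norm. Constants are independent of $h$, and $o(1)$ refers to $h\to0$. A subscript $w$ indicates a polyhedral quantity. For a smooth function $\psi$, let $I\psi$ be its interpolant at the vertices. All statements about smooth functions are uniform over bounded subsets of $C^\infty(M)$.

We use two standard facts about small geodesic triangles with angles at least $\theta_0$. First, their Riemannian barycentric coordinates are, after rescaling, $C^1$-close to affine maps in normal coordinates \cite{DGW}. So they identify the piecewise Euclidean metric $l^0$ with $g_0$ up to a factor $1+o(1)$, and $I\psi\to\psi$ in $W^{1,\infty}$. Second, by the theorem of Legendre and Gauss, each angle of such a triangle $\triangle$ exceeds the corresponding Euclidean angle by $\frac13(K_{g_0}+o(1))\mathrm{Area}(\triangle)$. Thus
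\begin{equation}\label{Legendre}
K_i(0)=m_i^0\big(K_{g_0}(i)+o(1)\big).
\end{equation}

Fix a large $B$ and a small $\epsilon_0=\epsilon_0(\theta_0)>0$. Consider the compact convex set
\[
\cW=\{w\in\R^V:\ \|w\|_{H^1}\leq B,\ \osc_\triangle w\leq\epsilon_0\text{ for every triangle }\triangle\}.
\]
For $w\in\cW$ and small $h$, all triangles are uniformly nondegenerate and $\frac12\|\nabla\phi\|^2\leq\dl_w(\phi,\phi)\leq2\|\nabla\phi\|^2$. For $\phi\in\R^V$, the oscillation $\osc_\triangle\phi$ is comparable to $\|\nabla\phi\|_{L^2(\triangle)}$, and $\sum m_i|\phi_i|^p$ is comparable to $\int|\phi|^pe^{2w}$. Hence (\ref{weights}) and, by Lemma \ref{Sobolev}, (\ref{Bernstein}) hold uniformly on $\cW$.

The contribution of a triangle to $\dl_w$ depends smoothly on the differences $w_i-w_j$. Along a curve in $\cW$ with velocity $v$, this gives
\begin{equation}\label{l dot}
|\dot\dl(\phi,\psi)|\leq C\|\nabla v\|\,\|\nabla\psi\|\max_\triangle\|\nabla\phi\|_{L^2(\triangle)}.
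\end{equation}
Integrating along the segment from $0$ to $w$, we get for smooth $\psi$
\begin{equation}\label{l consistency}
\dl_w(I\psi,\phi)=\int\langle\nabla\psi,\nabla\phi\rangle+o(1)\|\nabla\phi\|.
\end{equation}
The bound $\osc_\triangle\phi\leq Ch|\nabla\phi|$, applied to $\phi,\psi,w\in\R^V$, and the H\"older inequality give
\begin{equation}\label{m consistency}
\mm_w(\phi,\psi)=\int\phi\psi e^{2w}+o(1)\|\phi\|_{H^1}\|\psi\|_{H^1}.
\end{equation}
By (\ref{variation}), for $w,w+z\in\cW$,
\begin{equation}\label{R difference}
\cR_{w+z}(\phi)-\cR_w(\phi)=\int_0^1(\dl_{w+\tau z}-2\kappa\,\mm_{w+\tau z})(z,\phi)\,d\tau.
\end{equation}
Together with (\ref{Legendre}), this gives $|\cR_w(\phi)|\leq C\|\phi\|_{H^1}$ on $\cW$. So all hypotheses of Proposition \ref{key} on the forms hold as long as the flow stays in $\cW$. If $e^{2u}g_0$ has the area of $g_0$ and Ricci potential $f$, and $Iu\in\cW$, the same formulas give
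\begin{equation}\label{R consistency}
\cR_{Iu}(\phi)=\int\langle\nabla f,\nabla\phi\rangle+o(1)\|\phi\|_{H^1}.
\end{equation}

Positive powers of $A_w$ amplify the discretization error. We therefore compare only negative powers with their smooth counterparts.

\begin{lemma}\label{consistency}
Suppose $\beta>0$ and $2<p<\infty$ with $1/p\leq\beta/2$.
\begin{description}
\item[(a)] Along any curve in $\cW$ with velocity $v$,
\[
|\dot Q_{1-\beta}(\phi,\phi)|\leq C\|v\|_{L^{2p}}\|\phi\|_{1-\beta}\|\nabla\phi\|+o(1)\|\nabla v\|\,\|\nabla\phi\|^2.
\]
\item[(b)] For smooth $u,\psi$ and $w,Iu\in\cW$,
\[
\|\nabla(A_w^{-\beta}I\psi-IA_u^{-\beta}\psi)\|\leq C\|w-Iu\|_{L^{2p}}+o(1).
\]
\end{description}
\end{lemma}
\begin{proof}
We begin with a compactness property. Suppose $h\to0$, and $w_h\in\cW$ and $\xi_h\in\R^V$ converge weakly in $H^1$ to $w$ and $\xi$. Then $\phi_h=A_{w_h}^{-1}\xi_h$ is bounded in $H^1$. By (\ref{l consistency}) and (\ref{m consistency}), it converges weakly to the solution $\phi$ of the corresponding Poisson equation for the measure $e^{2w}dA_{g_0}$. Moreover,
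\[
\dl_{w_h}(\phi_h,\phi_h)=\mm_{w_h}(\xi_h,\phi_h)\to\int\xi\phi e^{2w}=\|\nabla\phi\|^2.
\]
Thus $\dl_{w_h}(\phi_h-I\psi,\phi_h-I\psi)\to\|\nabla(\phi-\psi)\|^2$ for every smooth $\psi$. So $\phi_h\to\phi$ strongly in $H^1$.

(a) Let $\omega_h(N)$ be the supremum of $\max_\triangle\|\nabla\phi\|_{L^2(\triangle)}$ over $w\in\cW$ and $\phi\in\cH_N$ with $\|\phi\|_1\leq1$. Then $\omega_h(N)\leq C$. The compactness property, applied to $\xi=A_w\phi$, shows that $\omega_h(N)\to0$ for fixed $N$. By (\ref{Q dot}), Lemma \ref{multiplier} and (\ref{l dot}), the part of $\dot Q_{1-\beta}(\phi,\phi)$ containing $\dot\dl$ is at most
\[
C\|\nabla v\|\,\|\nabla\phi\|^2\sum_{N\leq N'}|d_{1-\beta}(N,N')|\,\omega_h(N).
\]
The sum is $o(1)$ by (\ref{divided}) and dominated convergence. By (\ref{m dot}), the part containing $\dot\mm$ is at most
\[
C\|v\|_{L^p(\mm)}\sum_{N\leq N'}N^{1/p-\beta}(N/N')^{1/2}\|\phi_N\|_1\|\phi_{N'}\|_1.
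\]
As $1/p-\beta\leq-\beta/2$, this gives (a).

(b) First let $w=Iu$. The compactness property gives $A_w^{-k}I\psi\to A_u^{-k}\psi$ in $H^1$ for every positive integer $k$. The operators $A^{-1}$ are uniformly bounded and self-adjoint for $\dl$. Uniform approximation of $x^\beta$ by polynomials proves (b) in this case.

For general $w$, polarize (a) and integrate it along the segment from $Iu$ to $w$. Since $Q_{1-\beta}(I\psi,\phi)=\dl_w(A_w^{-\beta}I\psi,\phi)$, the first case and (\ref{l consistency}) give
\[
|\dl_w(A_w^{-\beta}I\psi-IA_u^{-\beta}\psi,\phi)|\leq\big(C\|w-Iu\|_{L^{2p}}+o(1)\big)\|\nabla\phi\|.\qedhere
\]
\end{proof}

Now let $u(t)$ be the smooth solution, with Ricci potential $f$. Let $w=w_h$ and $z=w-Iu$. The symbols $v,Y,D$ refer to the combinatorial flow. Fix $T<\infty$ and take $B\geq2+\sup_{[0,T]}\|u\|_{H^1}$. There is $\eta\in(0,1)$, depending only on $\theta_0$, such that $\|z\|_{H^1}\leq\eta$ implies $w\in\cW$ for small $h$. Let $[0,T_h]\subset[0,T]$ be the maximal interval on which $w$ exists and $\|z\|_{H^1}\leq\eta$.

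The total masses of $w$ and $Iu$ differ by $o(1)$, so $\int_0^1\mm_{Iu+\tau z}(z,1)\,d\tau=o(1)$. This controls the constant part of $z$. For every $c\in\R$ and $2\leq q<\infty$,
\begin{equation}\label{mean}
\|z\|_{L^q}\leq C\|z-c\|_{L^q}+o(1),\qquad\|z\|_{H^1}\leq C\|\nabla z\|+o(1).
\end{equation}
It therefore suffices to prove
\begin{equation}\label{goal}
\sup_{[0,T_h]}\|\nabla z\|=o(1).
\end{equation}
Indeed, (\ref{goal}) forces $T_h=T$ for small $h$ and gives Theorem \ref{main discrete} (a).

\subsection{The case of $s\leq-1$}

\noindent\textbf{Proof of Theorem \ref{main discrete} (a) for $s\leq-1$:}
By (\ref{l consistency}), (\ref{R difference}) and (\ref{R consistency}), we have $\|\nabla(f_w-If)\|\leq C\|z\|_{H^1}+o(1)$. Write
\[
\dot z=-A_w^\sigma(f_w-If)-(A_w^\sigma If-IA_u^\sigma f).
\]
As $\sigma\leq0$, the operators $A_w^\sigma$ are uniformly bounded for $\|\cdot\|_1$. The second term is constant on $M$ if $\sigma=0$, and is estimated by Lemma \ref{consistency} (b) if $\sigma<0$. With (\ref{mean}), we get $\|\nabla\dot z\|\leq C\|\nabla z\|+o(1)$. Since $z(0)=0$, the Gronwall inequality gives (\ref{goal}). \qed

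\subsection{The case of $s>-1$}

Take $\beta=\sigma$ in Lemma \ref{consistency} and set $q=2p>4$. By (\ref{weights}) and (\ref{Bernstein}), there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{interpolation}
\|\phi\|_{L^q}\leq C\sum_NN^{-\frac1{2q}}\|\phi_N\|_1\leq C\|\phi\|_{1-\sigma}^\epsilon\|\phi\|_1^{1-\epsilon}
\end{equation}
for $\phi$ of $\mm$-mean zero.

For large $s$, the error in (\ref{Legendre}) gives no uniform bound for $Y(0)$. The next lemma shows that the flow removes this error in a short time, while moving only a little.

\begin{lemma}\label{layer}
Set $v=0$ and $Y=D=0$ after time $T_h$. There are times $t_h\to0$ such that
\[
\int_0^{t_h}D\,dt=o(1),\qquad\int_{t_h}^TD^2dt\leq C.
\]
\end{lemma}
\begin{proof}
The energy $E_h(w)=\int_0^w\sum_iK_i\,dw_i$ is convex on $\cW$ and decreases at the rate $Y^2$. Hence
\begin{equation}\label{J}
J(t):=\int_0^tY^2=-E_h(w(t))\leq-\sum_iK_i(0)w_i(t)\leq C\|w(t)\|_{L^q}\leq C.
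\end{equation}
Apply Proposition \ref{key} and the Gronwall inequality from a time in $[0,t]$ at which $Y^2\leq J(t)/t$. This gives
\begin{equation}\label{smoothing}
\sup_{[t,T]}Y^2+\int_t^TD^2\leq CJ(t)/t.
\end{equation}
By (\ref{interpolation}), $\|v\|_{L^q}\leq CY^\epsilon D^{1-\epsilon}$. Summing over the intervals $[2^{-j}t,2^{1-j}t]$, we obtain
\begin{equation}\label{length}
\int_0^tD\leq C\sum_{j\geq1}J(2^{-j}t)^{1/2},\qquad\sup_{[0,t]}\|w\|_{L^q}\leq Ct^{\epsilon/2}J(t)^{1/2}.
\end{equation}
With (\ref{J}), this gives $J(t)\leq Ct^\epsilon$, and then $\int_0^tD\leq Ct^{\epsilon/2}$.

We now improve the exponent. We have $\sum K_i(0)w_i=\cR_0(w)+\kappa\,\mm_0(w,1)$. Expanding $\sum m_i^0(e^{2w_i}-1)=0$ gives
\[
|\mm_0(w,1)|\leq C\|w\|_{L^q}^2\leq C\|w\|_{L^q}\int_0^tD.
\]
Let $\psi$ be the smooth function $A_u^\sigma f$ at time $0$. By (\ref{R consistency}), (\ref{l consistency}) and Lemma \ref{consistency} (b) with $u=0$,
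\[
|\cR_0(v)-\dl_w(A_w^{-\sigma}I\psi,v)|\leq\big(C\|w\|_{L^q}+o(1)\big)D.
\]
Before time $T_h$, the term $\dl_w(A_w^{-\sigma}I\psi,v)$ equals $-\dl_w(I\psi,f_w)$, which is bounded. Integrate in time and use (\ref{J}) and (\ref{length}). We get $J(t)\leq Ct+Ct^{\epsilon/2}J(t)^{1/2}\int_0^tD+o(1)$, and so
\[
J(t)\leq Ct+Ct^\epsilon\Big(\int_0^tD\Big)^2+o(1)
\]
uniformly in $t\leq T$.

Suppose $J\leq Ct^\alpha+o(1)$ for some $\alpha>0$. The bound $J\leq Ct^\epsilon$ dominates the series in (\ref{length}), so $\int_0^tD\leq Ct^{\alpha/2}+o(1)$. Thus $\alpha$ can be replaced by $\min(1,\alpha+\epsilon)$. After finitely many steps, $J(t)\leq C(t+t_h)$ for some positive $t_h\to0$. The lemma follows from (\ref{smoothing}) at $t=t_h$ and from $\int_0^{t_h}D\leq Ct_h^{\epsilon/2}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main discrete} (a) for $s>-1$:}
By Lemma \ref{layer}, $\|\nabla z\|=o(1)$ for $t\leq\min(t_h,T_h)$. So we may assume $t_h<T_h$. Let $Q=Q_{1-\sigma}$ be the form of the factor $w(t)$, and set $G=Q(z,z)$. Then
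\[
\tfrac12\dot G=Q(v,z)-Q(Iu_t,z)+\tfrac12\dot Q(z,z).
\]
The first term equals $-\cR_w(z)$. Since $A_u^{-\sigma}u_t=-f$, Lemma \ref{consistency} (b), (\ref{l consistency}) and (\ref{R consistency}) give
\[
|Q(Iu_t,z)+\cR_{Iu}(z)|\leq C\|z\|_{L^q}\|\nabla z\|+o(1).
\]
By (\ref{R difference}), $\cR_w(z)-\cR_{Iu}(z)\geq\frac12\|\nabla z\|^2-C\|z\|_{L^q}^2$. Estimating the last term by Lemma \ref{consistency} (a), we get
\[
\tfrac12\dot G\leq-\tfrac12\|\nabla z\|^2+C\|z\|_{L^q}^2+C\big(\|z\|_{L^q}+DG^{1/2}\big)\|\nabla z\|+o(1)(1+D).
\]
By (\ref{mean}) and (\ref{interpolation}), $\|z\|_{L^q}\leq CG^{\epsilon/2}\|\nabla z\|^{1-\epsilon}+o(1)$. The Young inequality then gives
\[
\dot G+\tfrac12\|\nabla z\|^2\leq C(1+D^2)G+o(1)(1+D).
\]
We have $G(t_h)=o(1)$ and $\int_{t_h}^{T_h}D^2\leq C$. Hence $\int_{t_h}^{T_h}\|\nabla z\|^2=o(1)$ by the Gronwall inequality. Also $\int_{t_h}^{T_h}\|\nabla\dot z\|^2\leq C$. Integrating $\frac d{dt}\|\nabla z\|^2\leq2\|\nabla z\|\,\|\nabla\dot z\|$ proves (\ref{goal}). \qed

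\subsection{The case of nonpositive Euler characteristic}

\noindent\textbf{Proof of Theorem \ref{main discrete} (b):}
By Theorem \ref{main smooth}, $u(t)$ converges smoothly to some $u_\infty$. So $B$ and the constants in (\ref{mean}) can be chosen independently of $T$. Set
\[
F(w)=\int_0^w\sum_iK_i\,dw_i-\frac\kappa2\sum_im_i.
\]
The differential of $F$ is $\cR_w$. Thus $F$ is uniformly Lipschitz on $\cW$ for the $H^1$ norm, and $\frac d{dt}F=-Y^2$. As $\kappa\leq0$, its Hessian is at least $\frac12\|\nabla\cdot\|^2$. By (\ref{R consistency}), its differential at $Iu_\infty$ is $o(1)$. For $t\geq T$, as long as $w$ stays in $\cW$, part (a) gives
\[
\tfrac14\|\nabla(w(t)-Iu_\infty)\|^2\leq F(w(T))-F(Iu_\infty)+o(1)\leq C\|u(T)-u_\infty\|_{H^1}+o(1),
\]
with $C$ independent of $T$. Take first $T$ large and then $h$ small. By (\ref{mean}), $\|z\|_{H^1}$ never reaches $\eta$. So the solution is global, and $\sup_{t\geq0}\|z\|_{H^1}\to0$.

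Since $\int_0^\infty Y^2<\infty$, the solution has an accumulation point $\overline w\in\cW$ with $\cR_{\overline w}=0$. By convexity,
\[
\tfrac14\|\nabla(w-\overline w)\|^2\leq F(w)-F(\overline w)\leq\cR_w(w-\overline w)\leq C\|f_w\|_1\|\nabla(w-\overline w)\|.
\]
Hence $F(w)-F(\overline w)\leq C\|f_w\|_1^2$. We have $Y^2\geq c\|f_w\|_1^2$ for some $c>0$, by the compactness of $\cW$. If $\sigma\geq0$, then $c$ is independent of $h$ by (\ref{Bernstein}). So $F(w)-F(\overline w)$ and $\|\nabla(w-\overline w)\|$ decay exponentially, with the asserted uniformity. Finally, $w$ and $\overline w$ have the same total mass, which gives $\|w-\overline w\|_{H^1}\leq C\|\nabla(w-\overline w)\|$ as in (\ref{mean}). \qed

\end{document}
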